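\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ninv}{\mathrm{ninv}}
\newcommand{\val}{\mathrm{val}}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}

\newtheorem*{principle}{Connectedness Principle}
\newtheorem{theorem}{Theorem}[section]
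\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On the connectedness principle for foliations]{On the connectedness principle for foliations and adjoint foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 32S65, 13A18.}
\keywords{Non-klt locus, foliations, generalized pairs, valuations.}

\begin{abstract}
Let $X\to S$ be a contraction of normal varieties and let $\FF$ be a foliation on $X$ such that $-(tK_\FF+(1-t)K_X+B+\bM_X)$ is nef over $S$, where $t\in[0,1]$.
We prove that the non-lc locus meets each fiber in a connected set.
So does the non-klt locus, if the structure is not lc along the fiber or if the divisor above is ample.
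There is no assumption on the dimension, the rank, the singularities, or the algebraicity of the leaves.
For $t<1$ we also extend the theorem of Filipazzi--Svaldi and Birkar, which is the case $t=0$: when connectedness fails, there are exactly two components, and they come from a $\pp^1$-link whose torus action preserves the structure.
If no foliated log resolution is available, this last statement is proved relative to a valuative enlargement of the non-klt locus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Positivity of the anticanonical class restricts the position of the worst singularities of a pair.
The basic instance of this phenomenon is the connectedness of the non-klt locus, which underlies inversion of adjunction and the theory of complements.
A foliation has a canonical divisor and discrepancies of its own, so the same question can be asked for foliations.
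However, the usual proofs rely on log resolutions, vanishing theorems, and the Minimal Model Program.
For a general foliation, the vanishing theorems fail and log resolutions are not known to exist.
In this paper we give an argument that applies to all foliations.

\subsection*{Connectedness of the non-klt locus}
For varieties, the final form of the principle is due to Filipazzi and Svaldi~\cite[Theorem~1.1]{FS23} and, independently, to Birkar~\cite{Bir24}.

\begin{principle}
Let $(X,B,\bM)/S$ be a generalized pair, where $X\to S$ is a contraction and $-(K_X+B+\bM_X)$ is nef over $S$.
Then each fiber of $\Nklt(X,B,\bM)\to S$ has at most two connected components.
If there are two, they come from the two sections of a $\pp^1$-link.
\end{principle}

This builds on the nef and big case, due to Shokurov and Koll\'ar~\cite[Theorem~17.4]{Kol92}, and on~\cite{KK10,HH19}.
Das~\cite{Das26} has recently extended the bound to K\"ahler pairs.
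Ambro~\cite[Theorem~6.3]{Amb14} showed that the non-lc locus of a log Calabi--Yau pair is connected.
Much less is known for foliations.
Spicer and Svaldi~\cite[\S3]{SS22} proved a connectedness theorem for corank one foliations on threefolds, and a form of inversion of adjunction for adjoint foliated structures appears in~\cite{Pap26}.

Generalized pairs and foliations are both special cases of the \emph{adjoint foliated structures} $\Af=(X,\FF,B,\bM,t)/S$ of~\cite{CHL24}, whose canonical divisor is
\[
K_\Af=tK_\FF+(1-t)K_X+B+\bM_X,\qquad t\in[0,1].
\]
We write $\Nklt(\Af)$ and $\Nlc(\Af)$ for the unions of the centers of the divisors of nonpositive and of negative log discrepancy, see \S\ref{ss.afs}.

\begin{theorem}\label{thm.conn}
Let $\Af=(X,\FF,B,\bM,t)/S$ be an adjoint foliated structure with structure morphism $f\colon X\to S$, and assume that $-K_\Af$ is $f$-nef.
Let $s\in S$ be a schematic point such that $f^{-1}(s)$ is connected.
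Then:
\begin{enumerate}
\item $f^{-1}(s)\cap\Nlc(\Af)$ is connected, possibly empty; and
\item $f^{-1}(s)\cap\Nklt(\Af)$ is connected if the set in (1) is nonempty, or if $-K_\Af$ is $f$-ample.
\end{enumerate}
\end{theorem}

Here $X$ is any normal variety, $\FF$ is any foliation, and $t=1$ is allowed.

\begin{example}
Let $\xi\ne0$ be a vector field on a projective manifold, $\FF$ the foliation it generates, and $B$ the divisorial part of its zero scheme.
Then $K_\FF+B\sim0$.
For $t=1$, the non-lc locus is the set of zeros of $\xi$ with nilpotent linear part, cf.~\cite{MP13}.
If $\xi$ generates an action of $\mathbb G_a$, Theorem~\ref{thm.conn} recovers the connectedness of the fixed locus~\cite{Hor69}.
\end{example}

\subsection*{$\pp^1$-links}
Next we describe how connectedness can fail.
The log discrepancy extends to real valuations.
Using all of them, one obtains a locus $\Nklt^\val(\Af)\supset\Nklt(\Af)$, see Definition~\ref{def.val}.

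\begin{theorem}\label{thm.link}
In the setting of Theorem~\ref{thm.conn}, let $t<1$.
Assume that $\Nklt(\Af)$ meets two distinct connected components of $f^{-1}(s)\cap\Nklt^\val(\Af)$.
Then $f^{-1}(s)\cap\Nklt(\Af)$ has exactly two connected components.
Moreover, the following hold after an \'etale base change $(s'\in S')\to(s\in S)$ with $k(s')=k(s)$.
\begin{enumerate}
\item Exactly two non-klt places $E_0,E_1$ have a center that meets the fiber. Both have log discrepancy $0$.
\item $X$ is birational over $S'$ to a product $\pp^1\times T$, on which $E_0$ and $E_1$ are the sections $0$ and $\infty$.
They are the only components of the crepant boundary that dominate $T$, and $K_\Af$ and $\bM$ have degree $0$ on the general fiber over $T$.
\item The action of $\mathbb G_m$ on the factor $\pp^1$ preserves all log discrepancies of $\Af$. If $t>0$, it preserves $\FF$.
\end{enumerate}
\end{theorem}

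The two loci agree when $\Af$ has a foliated log resolution, see \S\ref{ss.res}.

\begin{corollary}\label{cor.main}
In the setting of Theorem~\ref{thm.conn}, let $t<1$ and assume that $\Af$ has a foliated log resolution.
This holds, for instance, if $\FF$ is algebraically integrable, or if $\FF$ has corank one and $\dim X\le3$.
Then $f^{-1}(s)\cap\Nklt(\Af)$ has at most two connected components.
If it has two, then (1)--(3) of Theorem~\ref{thm.link} hold.
\end{corollary}

For $\FF=T_X$ this is the Connectedness Principle above.
In that case \cite{FS23} also constructs a standard model of the link by running an MMP, which we do not repeat.
The rational curves of the link need not be tangent to $\FF$.

\begin{example}
Let $X=\pp^1\times T$ with $T$ an abelian variety.
Let $\FF$ be generated by $z\partial_z+\xi$, where $\xi\neq0$ is a vector field on $T$.
Let $E_0,E_1$ be the sections $z=0,\infty$, and take $B=(1-t)(E_0+E_1)$, $\bM=0$, and $t<1$.
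Then $K_\Af\sim_\rr0$ and $\Nklt(\Af)=E_0\sqcup E_1$.
\end{example}

One would like to have Corollary~\ref{cor.main} with no assumption on resolutions.
We do not prove this.
By Theorem~\ref{thm.link}, it would suffice to know that $\Nklt^\val(\Af)=\Nklt(\Af)$ for $t<1$.
This is a foliated analogue of the quasi-monomiality problem of~\cite{JM12}.
Theorem~\ref{thm.conn} does not depend on it.

\subsection*{Strategy of proof}
We try to join two non-klt places by a chain of non-klt valuations.
The two places define filtrations of a section ring, and we consider the geodesic between these filtrations.
Such geodesics, their convexity properties, and the joint distribution of two filtrations come from K-stability~\cite{XZ21,BLXZ23,BLQ24}.

In \S\ref{s.interp} we show that the valuations which compute a geodesic satisfy a convexity inequality for foliated log discrepancies.
Upper bounds for these log discrepancies are estimates for Wronskians along the leaves, and the estimates pass to the geodesic by multilinearity.
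Wronskians of high order then carry them over to the associated valuations.
This is in the spirit of Seidenberg's theorem on derivations and integral closure~\cite{Sei66}.
For earlier uses of Wronskians along foliations, see~\cite{Per01}.

In \S\ref{s.conn} a length computation shows that these valuations cannot jump between disjoint closed sets unless they pass through the trivial valuation.
If they do, the volume function of the two places is additive.
In \S\ref{s.link} we turn this additivity into a $\pp^1$-fibration by bend and break.
The theorems are deduced in \S\ref{s.proofs}.

\section{Preliminaries}\label{s.prelim}

\subsection{Terminology and conventions}
We work over $\cc$, and varieties are quasi-projective.
Valuations are real valued and trivial on $\cc$, and the trivial valuation is allowed.
The \emph{center} $Z(w)$ of a valuation $w$ is regarded as a closed subset.
We evaluate $w$ on ideal sheaves and on $\rr$-Cartier (b-)divisors through local equations.
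Thus $w(\fb)>0$ if and only if $\fb$ vanishes on $Z(w)$.
Sections of $\OO_X(D)$ are regarded as rational functions.
We write $\ell$ for length, and we often omit pull-backs from the notation.

\subsection{Adjoint foliated structures}\label{ss.afs}
A \emph{foliation} on a normal variety $X$ is a nonzero saturated subsheaf $\FF\subset T_X$ closed under the Lie bracket.
Let $r$ be its rank, and let $K$ be the function field of $X$.
We fix a $K$-basis $\partial_1,\dots,\partial_r$ of $\FF$ and put $\theta=\partial_1\wedge\dots\wedge\partial_r$.
On every normal model $Y$ we take $K_{\FF_Y}=-\dv(\theta)$.
The same convention for $T_X$ fixes the divisors $K_Y$.
For a prime divisor $E$ on $Y$, put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise.
We write $\Delta^\ninv$ for the non-invariant part of a divisor $\Delta$.

\begin{definition}[\cite{CHL24}]
An \emph{adjoint foliated structure} $\Af=(X,\FF,B,\bM,t)/S$ consists of a projective morphism $X\to S$ with $X$ normal, a foliation $\FF$, an $\rr$-divisor $B\ge0$, an $\rr$-Cartier b-divisor $\bM$ that is nef over $S$, and $t\in[0,1]$, such that $K_\Af$ is $\rr$-Cartier.
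On a model $\pi\colon Y\to X$, the \emph{crepant boundary} $B_Y$ is defined by
\[
tK_{\FF_Y}+(1-t)K_Y+B_Y+\bM_Y=\pi^*K_\Af .
\]
The \emph{log discrepancy} of a prime divisor $E\subset Y$ is $A(E)=t\epsilon(E)+1-t-\ord_E(B_Y)$.
We call $E$ a \emph{non-klt place} if $A(E)\le0$, and a \emph{non-lc place} if $A(E)<0$.
\end{definition}

We do not assume that $\Nklt(\Af)$ or $\Nlc(\Af)$ is closed.

\subsection{Log discrepancies of real valuations}
For $x=(x_1,\dots,x_r)\in(K^*)^r$ put $\theta[x]=\det(\partial_ix_j/x_j)$.
For a valuation $w$ put
\[
a_\FF(w)=\sup_x\big(-w(\theta[x])\big),\qquad a_X(w)=a_{T_X}(w);
\]
compare~\cite{JM12,Tem16}.
We call $w$ \emph{finite} if both numbers are finite.

At the generic point of a prime divisor $E\subset Y$, the forms $dx/x$ generate $\Omega_Y(\log E)$, and $\FF_Y\cap T_Y(-\log E)$ has colength $\epsilon(E)$ in $\FF_Y$.
Hence $a_\FF(\ord_E)=\ord_E(K_{\FF_Y})+\epsilon(E)$, and the following definition extends the previous one.

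\begin{definition}\label{def.val}
For a finite valuation $w$ centered on $X$, put
\[
A(w)=t\,a_\FF(w)+(1-t)\,a_X(w)+w(\bM)-w(K_\Af).
\]
The locus $\Nklt^\val(\Af)$ is the union of the centers of the nontrivial finite valuations with $A(w)\le0$.
\end{definition}

\begin{lemma}\label{lem.val}
Let $w$ be a finite valuation centered on $X$.
\begin{enumerate}
\item Let $y$ be a point of the center of $w$ on a resolution $Y\to X$.
Then $w\le C\ord_y$ on $\OO_{Y,y}$ for some constant $C$.
\item If $A(w)<0$, then $Z(w)\subset\Nlc(\Af)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose \'etale coordinates $x_1,\dots,x_n$ at $y$ that are units.
Replacing $x_i$ by $g$ in the definition of $a_X$, we get $w(\partial g/\partial x_i)\ge w(g)-C$ for all $g$ and $i$.
Some derivative of $g$ of order $\ord_y(g)$ is a unit, and (1) follows.

(2) Fix $0<\eta<-A(w)$.
Consider the resolutions $Y\to X$ to which $\bM$ descends, together with a reduced snc divisor $\Delta$ containing the support of $K_Y$.
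At the generic point of the center of $w$, the sheaf $\Omega_Y(\log\Delta)$ has a basis $dx_1/x_1,\dots,dx_n/x_n$.
Hence $w(K_Y+\Delta)\le a_X(w)$.
Fix $(Y,\Delta)$ for which $w(K_Y+\Delta)$ is within $\eta$ of its supremum.
Let $\mathfrak i$ be the fractional ideal generated by the functions $\theta[x_{i_1},\dots,x_{i_r}]$.
Then $-w(\mathfrak i)\le a_\FF(w)$.

Take a higher such pair $(Y',\Delta')$ on which $\mathfrak i$ is invertible, and such that $\mathfrak i$, $\Delta$, $\bM$, and $K_\Af$ become supported on $\Delta'$.
Let $E$ be a component of $\Delta'$ containing the center of $w$.
Along $E$, the pull-back of $\Omega_Y(\log\Delta)$ has colength
\[
\beta_E=\ord_E(K_{Y'}+\Delta')-\ord_E(K_Y+\Delta)
\]
in $\Omega_{Y'}(\log\Delta')$.
Therefore $a_\FF(\ord_E)\le-\ord_E(\mathfrak i)+\beta_E$.
Now multiply by $w(E)$ and sum over $E$.
Since $\sum w(E)\beta_E\le\eta$ and $\sum w(E)a_X(\ord_E)=w(K_{Y'}+\Delta')\le a_X(w)$, we obtain
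\[
\sum w(E)A(E)\le A(w)+\eta<0 .
\]
So one of these divisors is a non-lc place.
\end{proof}

\subsection{Foliated log resolutions}\label{ss.res}
A \emph{foliated log resolution} of $\Af$ is a resolution $Y\to X$ to which $\bM$ descends, together with a reduced snc divisor $\Delta$ containing the support of $B_Y$, such that $(\FF_Y,\Delta^\ninv)$ is lc.

If $\FF$ is algebraically integrable, then by~\cite[Theorem~2.1]{AK00} we can arrange that it is induced by a toroidal morphism from $(Y,\Delta)$.
In this case $\FF_Y\cap T_Y(-\log\Delta)$ is a subbundle of $T_Y(-\log \Delta)$, so $(\FF_Y,\Delta^\ninv)$ is lc.
For corank one foliations in dimension at most three, see~\cite{Sei68,Can04} and~\cite[\S3]{CS21}.

\begin{lemma}\label{lem.res}
If $t<1$ and $\Af$ has a foliated log resolution, then $\Nklt^\val(\Af)=\Nklt(\Af)$.
\end{lemma}

\begin{proof}
For a nontrivial finite valuation $w$ we have
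\[
A(w)=t\big[a_\FF(w)-w(K_{\FF_Y}+\Delta^\ninv)\big]+(1-t)\big[a_X(w)-w(K_Y+\Delta)\big]+\sum_{E\subset\Delta}w(E)A(E).
\]
The first bracket is nonnegative by Lemma~\ref{lem.val}(2), applied to $(\FF_Y,\Delta^\ninv)$.
The second one is nonnegative, and it is positive if the center of $w$ is not contained in $\Delta$.
So if $A(w)\le0$, then $w(E)>0$ for some component $E$ with $A(E)\le0$.
\end{proof}

\subsection{Wronskians along the leaves}
For $j\ge1$ put $N_j=\binom{j+r}{r}$ and $e_j=\binom{j+r}{r+1}$, so that $jN_j=(r+1)e_j$.
For $g_1,\dots,g_{N_j}\in K$ put
\[
W_j^\FF(g_1,\dots,g_{N_j})=\det\big(\partial_1^{\nu_1}\cdots\partial_r^{\nu_r}g_i\big)_{|\nu|\le j,\ 1\le i\le N_j}.
\]
For nonzero $y_0,\dots,y_r$ we have
\begin{equation}\label{eq.W1}
W_1^\FF(y_0,\dots,y_r)=y_0\cdots y_r\cdot\theta[y_1/y_0,\dots,y_r/y_0].
\end{equation}

\begin{lemma}\label{lem.wr}
The multilinear maps $W_j=W_j^\FF$ have the following properties.
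\begin{enumerate}
\item $W_j(hg_1,\dots,hg_{N_j})=h^{N_j}W_j(g)$.
\item If $D$ is Cartier and all $g_i\in H^0(X,D)$, then $W_j(g)\in H^0(X,N_jD+e_jK_\FF)$.
\item If $W_1(y)\ne0$, the value of $W_j$ on the monomials of degree $j$ in $y_0,\dots,y_r$ is a nonzero constant times $W_1(y)^{e_j}$.
\item $w(W_j(g))\ge\sum w(g_i)-e_j\,a_\FF(w)$ for every finite valuation $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\FF$ is closed under brackets, the $K$-span of the operators $\partial^\nu$ with $|\nu|\le j$ does not depend on the basis.
It is filtered by the order, with graded pieces $\operatorname{Sym}^i\FF$.
So a change of basis of determinant $h$ multiplies $W_j$ by $h^{e_j}$.
Conjugation by a function acts trivially on the graded pieces, which gives (1).
Statement (2) is checked in codimension one, where $\FF$ has a basis of regular vector fields.
For (3) we may assume $y_0=1$.
In the basis dual to $dy_1,\dots,dy_r$ the matrix is triangular, with nonzero constant diagonal entries.

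For (4), choose $x$ with $-w(\theta[x])\ge a_\FF(w)-\eta$.
Let $\partial'_1,\dots,\partial'_r$ be the basis of $\FF$ dual to the forms $dx_i/x_i$.
By Cramer's rule, $\partial_i'g/g=\theta[x_1,\dots,g,\dots,x_r]/\theta[x]$, so $w(\partial'_ig)\ge w(g)-\eta$.
As $W_j(g)=\theta[x]^{e_j}\det(\partial'^\nu g_i)$, we conclude by letting $\eta\to0$.
\end{proof}

\subsection{Multiplicities, volumes, and rational curves}\label{ss.cited}
Let $(R,\fm)$ be an excellent normal local $\cc$-algebra of dimension $d$, and let $\ord$ be the $\fm$-adic order.
We use the following two results.
\begin{itemize}
\item \emph{Izumi's theorem}~\cite{Ree89}: every divisorial valuation centered at $\fm$ is at most $C\ord$, for some constant $C$.
\item \emph{Volume equals multiplicity}~\cite[Theorem~6.5]{Cut13}: for a graded family of $\fm$-primary ideals $I_k$, the limits of $d!\,\ell(R/I_k)/k^d$ and of $e(I_k)/k^d$ exist and are equal.
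\end{itemize}
On a projective variety of dimension $m$ we use Fujita approximation, the concavity of $\vol^{1/m}$ on the big cone, and \emph{Siu's inequality}
\[
\vol(H-H')\ge H^m-mH^{m-1}\cdot H'\qquad\text{for nef }H,H'.
\]
See~\cite[Theorems~11.4.4, 11.4.9, 2.2.15]{Laz04}.

\begin{lemma}\label{lem.bb}
Let $\GG$ be a foliation on a projective manifold $Y$ of dimension $m$, and let $N$ be a nef $\qq$-divisor.
If $K_\GG+N$ is not pseudo-effective, then $Y$ is covered by rational curves $Q$ with $N\cdot Q\le2m$.
\end{lemma}

\begin{proof}
Suppose that $K_Y+N$ is pseudo-effective.
Choose an ample $\qq$-divisor $N'$ such that $K_\GG+N+N'$ is not pseudo-effective, and a log smooth klt pair $(Y,\Delta)$ with $\Delta\sim_\qq N+N'$.
By~\cite[Theorem~1.3]{CP19}, every quotient of the orbifold cotangent bundle of $(Y,\Delta)$ has nonnegative degree on all movable classes.
The quotient defined by $\GG$ has determinant at most $K_\GG+\Delta$.
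This contradicts the duality between pseudo-effective divisors and movable curves~\cite{BDPP13}.

By the same duality, $Y$ is therefore covered by curves $Q'$ with $(K_Y+N)\cdot Q'<0$.
By~\cite[Theorem~5]{MM86}, through every point of $Q'$ there is a rational curve of $N$-degree at most $2m(N\cdot Q')/(-K_Y\cdot Q')$.
\end{proof}

\section{Interpolation of valuations}\label{s.interp}

In \S\S\ref{s.interp}--\ref{s.link} we assume that $S$ is affine, that $f$ is a contraction, and that $K_\Af=0$ as a divisor.
Let $\OO^h$ be the henselization of $\OO_{S,s}$, and put $X^h=X\times_S\Spec\OO^h$.
This is a normal integral scheme and a limit of schemes \'etale over $X$.
The definitions of \S\ref{s.prelim}, Lemma~\ref{lem.val}(1), and Lemma~\ref{lem.wr} apply to it without change.
Unless stated otherwise, valuations are now valuations of the function field of $X^h$.
A \emph{chain} is a finite sequence of nontrivial finite valuations in which consecutive centers meet.

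\subsection{Filtrations}
Let $(\OO,\fn)$ be the localization of $\OO^h$ at a prime ideal, and put $X_\OO=X\times_S\Spec\OO$.
Fix a very ample divisor $L$ on $X$ such that
\[
R=\bigoplus_{k\ge0}R_k,\qquad R_k=H^0(X_\OO,kL),
\]
is generated in degree one over $R_0=\OO$.
Put $\fm=\fn\oplus R_{>0}$ and $d=\dim R_\fm$, and let $\ord$ be the $\fm$-adic order.
The ring $R_\fm$ is normal and excellent.
All elements of $R$ considered below are homogeneous.

A \emph{filtration} is a function $F$ from the homogeneous elements to $[0,\infty]$ with $F(0)=\infty$, $F(1)=0$, and
\[
F(g+h)\ge\min\{F(g),F(h)\},\qquad F(gh)\ge F(g)+F(h).
\]
We write $F^\lambda$ and $F^{>\lambda}$ for the ideals spanned by the elements of value at least $\lambda$ and greater than $\lambda$.
The function $\overline F(g)=\lim_kF(g^k)/k=\sup_kF(g^k)/k$ is again a filtration.
We call $F$ \emph{bounded} if $C^{-1}\ord\le F\le C\ord$ for some $C>0$.
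We call it a \emph{semivaluation} if $F(gh)=F(g)+F(h)$ for all $g,h$.

A semivaluation that takes the value $\infty$ only at $0$ has the form
\[
\hat w(g)=w(\dv(g)+kL)+kc\qquad(g\in R_k),
\]
where $w$ is a valuation centered on $X_\OO$ and $c=\min_{R_1}\hat w$.
We write $\hat w=(w,c)$ and also call it a valuation.
If $\fb\otimes\OO_X(lL)$ is globally generated, the minimum of $\hat w$ on its sections is $w(\fb)+lc$.

Let $w$ be finite, and let $y$ be a point over $\fn$ of its center on a resolution.
Lemma~\ref{lem.val}(1) and Izumi's theorem give
\begin{equation}\label{eq.izumi}
(w,c)\le C(\ord_y,1)\le C'\ord .
\end{equation}
So $(w,c)$ is bounded if, in addition, $c>0$ and $w$ is positive on $\fn$.

\subsection{Operators}
An \emph{operator} $\Phi$ is given by integers $p,q,l\ge0$ and a nonzero section $\sigma\in H^0(X,lL-pK_\FF-qK_X)$.
It acts by
\[
\Phi(y)=\sigma\cdot\prod_{i=1}^pW_1^\FF(y^{(i)})\cdot\prod_{i=p+1}^{p+q}W_1^{T_X}(y^{(i)}),
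\]
where each $y^{(i)}$ is a tuple of elements of $R$ of the same degree.
By Lemma~\ref{lem.wr}(2), $\Phi(y)$ is an element of $R$ whose degree is $l$ plus the sum of the degrees of all the entries $y_\nu$ of $y$.

For a filtration $F$, let $\alpha_\Phi(F)$ be the supremum of the real numbers $\alpha$ such that
\[
F(\Phi(y))\ge\sum_\nu F(y_\nu)+\alpha\qquad\text{for all }y.
\]
For a valuation $\hat w=(w,c)$, formula~\eqref{eq.W1} gives
\begin{equation}\label{eq.alpha}
\alpha_\Phi(\hat w)=w(\dv(\sigma)+lL)+lc-p\,a_\FF(w)-q\,a_X(w).
\end{equation}

\begin{lemma}\label{lem.op}
\begin{enumerate}
\item There is a nonzero $g_0\in R$ of positive degree with the following property.
If $F$ is a semivaluation with $F(g_0)<\infty$ and $\alpha_\Phi(F)>-\infty$ for all $\Phi$, then $F$ is a finite valuation.
\item Given finitely many finite valuations $\hat w$, there are operators $\Phi_N$ such that each of them satisfies $\alpha_{\Phi_N}(\hat w)=-NA(w)+O(1)$ as $N\to\infty$.
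\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix an operator $\Phi$ with $(p,q)=(0,1)$.
Take $g_0$ vanishing on the singular locus of $X$ and on the zero divisor of the section $\sigma$.
The prime ideal $\{F=\infty\}$ defines a point $x\in X_\OO$ with $g_0(x)\ne0$.
If $x$ is not the generic point, there are \'etale coordinates $y_i/y_0$ at $x$ with $y_0(x)\neq0$ and $y_1(x)=0$.
Then $F(y_1)=\infty$ and $F(\Phi(y))<\infty$, a contradiction.
So $F$ is a valuation, and it is finite by~\eqref{eq.alpha}.

(2) Let $\pi\colon Y\to X$ be a resolution to which $\bM$ descends.
Since $\bM_Y$ is nef over $S$, there is a divisor $H$ such that $\lfloor N\bM_Y\rfloor+H$ is globally generated for all $N\ge0$.
A general section $\sigma_N$ satisfies $w(\sigma_N)=-Nw(\bM)+O(1)$ for the given valuations.
Put $p=\lfloor Nt\rfloor$ and $q=\lfloor N(1-t)\rfloor$.
As $K_\Af=0$ and $B\ge0$, there is a divisor $D$, independent of $N$, with
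\[
N\bM_X+\pi_*H\le-pK_\FF-qK_X+D .
\]
Fix $l$ and a nonzero $\tau\in H^0(X,lL-D)$.
Take $\sigma=\tau\sigma_N$ and apply~\eqref{eq.alpha}.
\end{proof}

\subsection{Convexity}
For two filtrations $F_0,F_1$, define a filtration by
\[
(F_0\star F_1)(g)=\sup\Big\{\min_i\big(F_0(g_i)+F_1(g_i)\big)\ \Big|\ g=\sum_i g_i\Big\},
\]
where the $g_i$ have the same degree as $g$.

\begin{proposition}\label{prop.interp}
For $i=0,1$, let $F_i$ be the infimum of a nonempty set $\Sigma_i$ of finite valuations, and put $G=F_0\star F_1$.
Let $g\in R$ satisfy $\overline G(g)<\infty$.
Then there is a semivaluation $H\ge\overline G$ such that $H(g)=\overline G(g)$ and
\[
\alpha_\Phi(H)\ge\inf_{\Sigma_0}\alpha_\Phi+\inf_{\Sigma_1}\alpha_\Phi\qquad\text{for every operator }\Phi.
\]
\end{proposition}

\begin{proof}
Denote the right-hand side by $\beta_\Phi$.

\medskip
{\bf Step 1.} {\it We show that $\alpha_\Phi(\overline G)\ge\beta_\Phi$.}

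Fix $j$, and let $e$ be a common multiple of the numbers $e_j$ and $e_j'$ attached to $\FF$ and $T_X$.
Let $\Psi$ be the product of $\sigma^e$, of $pe/e_j$ copies of $W_j^\FF$, and of $qe/e'_j$ copies of $W_j^{T_X}$, in independent variables.
It has $O(e/j)$ variables, and it takes values in $R$ by Lemma~\ref{lem.wr}(2).
By Lemma~\ref{lem.wr}(4) and~\eqref{eq.alpha}, every finite valuation satisfies
\[
\hat w(\Psi(h))\ge\sum_\nu\hat w(h_\nu)+e\,\alpha_\Phi(\hat w).
\]
Taking infima, we obtain the corresponding inequalities for $F_0$ and $F_1$.
Since $\Psi$ is additive in each variable, it follows that
\begin{equation}\label{eq.Psi}
G(\Psi(h))\ge\sum_\nu G(h_\nu)+e\beta_\Phi .
\end{equation}

Let $\Phi(y)\ne0$, and choose real numbers $\lambda_\nu<\overline G(y_\nu)$.
There is a constant $C$ such that $G(y_\nu^k)\ge k\lambda_\nu-C$ for all $k$ and $\nu$.
Substitute in $\Psi$ the monomials of degree $j$ in the tuples $y^{(i)}$, using each tuple $e/e_j$ times if $i\le p$ and $e/e_j'$ times if $i>p$.
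By Lemma~\ref{lem.wr}(3), the result is a nonzero constant times $\Phi(y)^e$.
Each entry $y_\nu$ occurs in these monomials with total exponent $e$.
So~\eqref{eq.Psi} gives
\[
\overline G(\Phi(y))\ge\frac1e\,G(\Phi(y)^e)\ge\sum_\nu\lambda_\nu+\beta_\Phi-O(1/j).
\]
Now let $j\to\infty$, and then $\lambda_\nu\to\overline G(y_\nu)$.

\medskip
{\bf Step 2.} {\it We pass to a semivaluation, by a standard argument of non-archimedean spectral theory, cf.~\cite[\S\S1.2--1.3]{Ber90}.}

Consider the filtrations $H\ge\overline G$ with $H=\overline H$, $H(g)=\overline G(g)$, and $\alpha_\Phi(H)\ge\beta_\Phi$ for all $\Phi$.
By Step~1 and Zorn's lemma, there is a maximal such $H$.
If $H(h)<\infty$, the increasing limit
\[
H_h(x)=\lim_k\big(H(h^kx)-kH(h)\big)
\]
is a filtration with $H\le H_h=\overline{H_h}$ and $H_h(hx)=H(h)+H_h(x)$.
By Lemma~\ref{lem.wr}(1), we have $\alpha_\Phi(H_h)\ge\alpha_\Phi(H)$.
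Maximality gives $H_g=H$, that is, $H(gx)=H(g)+H(x)$ for all $x$.
Consequently $H_h(g)=H(g)$ for every $h$ as above, and maximality gives $H_h=H$.
Hence $H$ is a semivaluation.
\end{proof}

As a first application, we move a valuation slightly towards another one.

\begin{lemma}\label{lem.move}
Let $v_0,v_1$ be nontrivial finite valuations centered on $X_\OO$.
For $0<\varepsilon\ll1$ there is a nontrivial finite valuation $w$ centered on $X_\OO$ such that
\[
Z(w)\subset Z(v_1),\qquad A(w)\le A(v_1)+\varepsilon A(v_0),\qquad w\ge v_1+\varepsilon v_0\ \text{ on }\OO .
\]
\end{lemma}

\begin{proof}
Put $G=(v_1,0)\star(\varepsilon v_0,0)$.
Let $y$ be a point over $\fn$ of the center of $v_1$ on a resolution.
By Lemma~\ref{lem.val}(1), a multiple $u$ of $\ord_y$ satisfies $(v_1,0)\le(u,0)$.
By~\eqref{eq.izumi}, we have $(v_0,0)\le C(u,1)$ for some $C$.
Hence $\overline G\le((1+C\varepsilon)u,C\varepsilon)$.

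Take $g\in R_1$ not vanishing at $y$.
Then $\overline G(g_0g^N)\le C'+CN\varepsilon$, where $C'$ is independent of $N$ and of $\varepsilon\le1$.
Apply Proposition~\ref{prop.interp} to $g_0g^N$.
By Lemma~\ref{lem.op} we obtain a finite valuation $(w,c)\ge G$ with
\[
A(w)\le A(v_1)+\varepsilon A(v_0),\qquad c\le C'/N+C\varepsilon .
\]
Let $\fb$ be the ideal of $Z(v_1)$, and let $\fb\otimes\OO_X(lL)$ be globally generated.
Then $w(\fb)+lc\ge v_1(\fb)>0$.
So $w(\fb)>0$ when $\varepsilon$ is small and $N$ is large.
\end{proof}

\section{Connectedness for valuations}\label{s.conn}

\subsection{Lengths}
Let $F,F'$ be bounded filtrations.
Let $\mu_{F,F'}$ be the discrete measure whose mass at $(a,b,k)$ is the length of the degree $k$ part of
\[
(F^a\cap F'^b)\big/(F^{>a}\cap F'^b+F^a\cap F'^{>b}).
\]
Concretely, $R/\fm^p$ is a finite dimensional graded vector space over a coefficient field, so it has a homogeneous basis adapted to both filtrations.
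On a given bounded region, and for $p\gg0$, the measure counts the basis vectors of weights $(a,b)$ and degree $k$.
If $F'\ge\gamma F$, then $b\ge\gamma a$ on its support.

\begin{lemma}\label{lem.bar}
If $G$ and $\overline G$ are bounded, then $\ell(\overline G^\lambda/G^\lambda)=o(\lambda^d)$.
\end{lemma}

\begin{proof}
Fix an integer $\lambda$ and put $I=\overline G^{\lambda+1}$.
Since $I$ is finitely generated, there is a constant $C$ with $I^k\subset G^{k\lambda-C}$ for all $k$.
Hence $\lim_k d!\,\ell(R/G^k)/k^d\le e(I)/\lambda^d$.
By \S\ref{ss.cited}, the right-hand side tends to $\lim_k d!\,\ell(R/\overline G^k)/k^d$ as $\lambda\to\infty$.
\end{proof}

The next lemma says that filtrations with separated centers rarely take close values.

\begin{lemma}\label{lem.strip}
Let $\fb\ne0$ be an ideal sheaf on $X_\OO$, and let $\gamma>0$.
Let $F$ be a bounded filtration that is an infimum of valuations with $w(\fb)=0$.
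Let $F'$ range over a countable set of bounded filtrations, each an infimum of valuations with $w(\fb)\ge\gamma$, and all at least a fixed positive multiple of $\ord$.
Then there is a constant $C$, independent of $F'$, such that
\[
\mu_{F,F'}\{a\le\Lambda,\ |a-b|\le\varepsilon\Lambda\}\le C\varepsilon\Lambda^d\qquad\text{for }1/\Lambda\le\varepsilon\le1 .
\]
\end{lemma}

\begin{proof}
Since $R/F^\lambda$ has finite length, $F$ is the infimum of countably many of the given valuations.
The same holds for each $F'$.
Let $\fb\otimes\OO_X(lL)$ be globally generated, with $l\ge1$.
Let $g$ and $g'$ be very general $\cc$-linear combinations of generators of $H^0(\fb\otimes\OO_X(lL))$ and of $R_l$, respectively.
For all the valuations just selected we have $\hat w(g)=\hat w(g')+w(\fb)$.
Therefore
\begin{equation}\label{eq.shift}
F(gx)=F(g'x),\qquad F'(gx)\ge F'(g'x)+\gamma\qquad\text{for all }x.
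\end{equation}

Put $h=\varepsilon\Lambda$, $j=\lceil3h/\gamma\rceil$, and $J=g'^jR$.
The strip in the statement is covered by the boxes
\[
[ih,(i+1)h)\times[(i-1)h,(i+2)h),\qquad0\le i\le1/\varepsilon .
\]
Put $I_i=F^{ih}\cap F'^{(i-1)h}$ and $I_i'=F^{ih}\cap F'^{(i+2)h}$.
Denote images in $F^{ih}/F^{(i+1)h}$ by square brackets.
The mass of the $i$-th box is $\ell[I_i]-\ell[I_i']$.
By~\eqref{eq.shift}, the map $g'^jx\mapsto g^jx$ embeds $[I_i\cap J]$ into $[I_i']$.
As $[I_{i+1}]=0$, the mass of the box is at most
\[
\ell[I_i]-\ell[I_i\cap J]\le\ell\big((I_i+J)/(I_{i+1}+J)\big).
\]
All these ideals $I_i$ contain $\fm^p$ for some $p=O(\Lambda)$.
So the total mass is at most
\[
\ell\big(R/(\fm^p+J)\big)\le j\,\ell\big(R/(\fm^p+g'R)\big)=O(jp^{d-1}).\qedhere
\]
\end{proof}

\subsection{The key proposition}

\begin{proposition}\label{prop.key}
Let $v_0,v_1$ be nontrivial finite valuations centered on $X_\OO$ and positive on $\fn$.
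Put $\hat v_i=(v_i,1)$, $F_*=\min\{\hat v_0,\hat v_1\}$, and $A_*=\max\{A(v_0),A(v_1)\}$.
Assume that $v_0$ and $v_1$ are not joined by a chain of valuations with $A\le A_*$.
Then $\fn=0$ and $A_*\ge0$.
Moreover, whenever $0<\rho<\sup_gF_*(g)/\deg g$, where $g$ runs over the nonzero elements of positive degree, we have
\[
\sum_{k\le\Lambda}\dim_\OO\big(R/(\hat v_0^{\rho k}+\hat v_1^{\rho k})\big)_k=o(\Lambda^d).
\]
\end{proposition}

\begin{proof}
Let $\CC$ be the set of finite valuations $\hat w\ge F_*$ such that
\begin{equation}\label{eq.C}
\alpha_\Phi(\hat w)\ge\min\{\alpha_\Phi(\hat v_0),\alpha_\Phi(\hat v_1)\}\qquad\text{for all }\Phi .
\end{equation}
By Lemma~\ref{lem.op}(2), we have $A\le A_*$ on $\CC$.
If $\fn\ne0$ or $A_*<0$, then no member of $\CC$ has $w$ trivial.
In this case we put $\rho=\infty$, and we read $\rho k$ as $\infty$ for all $k\geq 0$.
Otherwise we take $\rho$ as in the statement.
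In both cases, $w$ is nontrivial for every $(w,c)\in\CC$ with $c\le\rho$.
We will prove that
\begin{equation}\label{eq.goal}
\mu_{\hat v_0,\hat v_1}\{b\le\Lambda,\ b\le a<\rho k\}=o(\Lambda^d).
\end{equation}
By symmetry, the set $\{a,b\le\Lambda;\ a,b<\rho k\}$ then has mass $o(\Lambda^d)$.
This is absurd for $\rho=\infty$, and for finite $\rho$ it is the desired estimate.

\medskip
{\bf Step 1.} {\it We replace $\hat v_0$ by an envelope and move it towards $F_*$.}

Let $\CC_1\subset\CC$ consist of the members that are joined to $v_1$ by a chain of members of $\CC$.
Put $\CC_0=\CC\setminus\CC_1$, so that $\hat v_0\in\CC_0$.
Let $F$ be the infimum of $\CC_0$.
Then $F_*\le F\le\hat v_0$, and hence $\min\{F,\hat v_1\}=F_*$.
Put $\mu=\mu_{F,\hat v_1}$.

For a rational number $0<\varepsilon\le1/2$, put $G=(1-\varepsilon)F\star\varepsilon F_*$.
Then
\[
(1-\varepsilon)F+\varepsilon F_*\le G\le\overline G\le F .
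\]
Let $\Sigma$ be the set of semivaluations that are at least $\overline G$ and satisfy~\eqref{eq.C}.
By Proposition~\ref{prop.interp}, $\overline G$ is the infimum of $\Sigma$.

For a graded module, let $\ell_\lambda$ be the length of its part in the degrees $k$ with $\rho k\ge\lambda$.
Take a basis adapted to $F$ and $\hat v_1$.
Then $G^\lambda$ is contained in the span of the vectors with $(1-\varepsilon)a+\varepsilon\min\{a,b\}\ge\lambda$.
It follows that
\begin{equation}\label{eq.lower}
\int_0^\Lambda\ell_\lambda(F^\lambda/G^\lambda)\,d\lambda\ \ge\ \varepsilon\int_{\Omega_\Lambda}(a-b)\,d\mu,\qquad\Omega_\Lambda=\{b\le a\le\Lambda,\ a<\rho k\}.
\end{equation}

\medskip
{\bf Step 2.} {\it We separate $\CC_0$ from a compact part of $\CC_1$.}

Fix $N>0$ and put $\KK=\{\hat w=(w,c)\in\CC\mid\hat w(g_0)\le N,\ c\le\rho\}$.
By Tychonoff's theorem and Lemma~\ref{lem.op}(1), $\KK$ is compact for pointwise convergence.
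For every ideal sheaf $\fb$, the function $w(\fb)$ is continuous on $\KK$.
Hence, for each member $u$ of $\KK$, the condition $Z(w)\subset Z(u)$ defines an open neighborhood of $u$.
All members of $\KK$ are nontrivial, so $\KK\cap\CC_1$ is open and closed in $\KK$.

By compactness, there are an ideal sheaf $\fb$ and $\gamma>0$ such that $w(\fb)\ge\gamma$ on $(\KK\cap\CC_1)\cup\{\hat v_1\}$, while $w(\fb)=0$ on $\CC_0$.
Indeed, we can take for $\fb$ the product of the ideals of the centers of finitely many members of $\CC_1$.

Fix $\lambda_0\ge1$ with $\lambda_0\hat v_1\ge F$.
Let $H$ be the infimum of $\lambda_0\hat v_1$ and of the members of $\Sigma\cap\KK\cap\CC_1$.
It is bounded, and it satisfies $H\ge F_*$ and $H\ge(1-\varepsilon)F$.
A point of the support of $\mu_{F,H}$ contributes to $\ell(F^\lambda/F^\lambda\cap H^\lambda)$ when $b<\lambda\le a$.
If this happens for some $\lambda\le\Lambda$, then $a\le2\Lambda$ and $a-b\le2\varepsilon\Lambda$.
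So, for large $\Lambda$, Lemma~\ref{lem.strip} gives
\begin{equation}\label{eq.leak}
\int_0^\Lambda\ell(F^\lambda/F^\lambda\cap H^\lambda)\,d\lambda\le C_N\,\varepsilon^2\Lambda^{d+1},
\end{equation}
where $C_N$ does not depend on $\varepsilon$.

\medskip
{\bf Step 3.} {\it We bound the left-hand side of~\eqref{eq.lower} from above.}

Let $\lambda\le\Lambda$, and put $I=F^\lambda\cap H^\lambda$ and $j=\lceil\varepsilon\Lambda/N\rceil$.
We claim that $g_0^jI\subset\overline G^\lambda$ in the degrees $k$ with $\rho k\ge\lambda$.
Let $x\in I$ be such that $g_0^jx$ has such a degree, and let $\hat w\in\Sigma$.
If $\hat w(g_0)>N$, then
\[
\hat w(g_0^jx)\ge\varepsilon\Lambda+(1-\varepsilon)F(x)\ge\lambda .
\]
Otherwise $\hat w=(w,c)$ belongs to $\CC$, by Lemma~\ref{lem.op}(1).
If $c>\rho$, then $\hat w(g_0^jx)\ge ck\ge\lambda$.
If $c\le\rho$, then $\hat w\in\KK$, and so $\hat w\ge F$ or $\hat w\ge H$.
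This proves the claim.

Choose $p=O(\Lambda)$ with $\fm^p\subset F_*^\Lambda\subset I\cap\overline G^\lambda$.
The cokernel of multiplication by $g_0^j$ on $I/\fm^p$ has the same length as the kernel.
This kernel is contained in the kernel on $R/\fm^p$.
Therefore
\[
\ell\big(I/(g_0^jI+\fm^p)\big)\le\ell\big(R/(g_0^jR+\fm^p)\big)\le Cj\Lambda^{d-1},
\]
where $C$ depends neither on $N$ nor on $\varepsilon$.
It follows that
\[
\ell_\lambda(F^\lambda/G^\lambda)\le\ell(F^\lambda/I)+Cj\Lambda^{d-1}+\ell(\overline G^\lambda/G^\lambda).
\]

\medskip
{\bf Step 4.} {\it Conclusion.}

Integrate the last inequality, and use~\eqref{eq.lower}, \eqref{eq.leak}, and Lemma~\ref{lem.bar}.
We get
\[
\limsup_{\Lambda\to\infty}\ \Lambda^{-d-1}\int_{\Omega_\Lambda}(a-b)\,d\mu\le C_N\varepsilon+C/N .
\]
The left-hand side depends neither on $\varepsilon$ nor on $N$, so it vanishes.
Hence, for every $\eta>0$, the part of $\Omega_\Lambda$ where $a-b>\eta\Lambda$ has mass $o(\Lambda^d)$.
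The remaining part has mass $O(\eta\Lambda^d)$, by Lemma~\ref{lem.strip} for $F$ and $\hat v_1$.
Thus $\mu(\Omega_\Lambda)=o(\Lambda^d)$.
Since $a\le\lambda_0b$ on the support of $\mu$, this is~\eqref{eq.goal} with $F$ in place of $\hat v_0$.

Finally, fix $k$ and $b<\rho k$, and denote images in $(\hat v_1^b/\hat v_1^{>b})_k$ by square brackets.
The $\mu$-mass of the segment $b\le a<\rho k$ is
\[
\ell[F_*^b]-\ell[F^{\rho k}\cap\hat v_1^b].
\]
Its $\mu_{\hat v_0,\hat v_1}$-mass is given by the same formula with $\hat v_0$ in place of $F$.
As $F\le\hat v_0$, the second mass is at most the first one.
This proves~\eqref{eq.goal}.
\end{proof}

\begin{corollary}\label{cor.chain}
Let $E_0,E_1$ be non-klt places over $X^h$.
\begin{enumerate}
\item If both are non-lc places, they are joined by a chain of valuations with $A<0$.
\item If one of them does not dominate $\Spec\OO^h$, they are joined by a chain of valuations with $A\le0$.
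\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathfrak p_i\subset\OO^h$ be the prime ideal of the image of $E_i$.
Let $\OO$ be the localization of $\OO^h$ at a minimal prime over $\mathfrak p_0+\mathfrak p_1$.
Applying Lemma~\ref{lem.move} in both directions, we find finite valuations $v_0,v_1$ with $Z(v_i)\subset Z(E_i)$ and $A(v_i)\le0$.
They are positive on $\mathfrak p_0+\mathfrak p_1$, and hence on $\fn$.
In case (1) we have $A(v_i)<0$, and in case (2) we have $\fn\ne0$.
We conclude by Proposition~\ref{prop.key}.
\end{proof}

\section{Construction of the $\pp^1$-link}\label{s.link}

\begin{proposition}\label{prop.link}
Let $0<t<1$.
Let $E_0,E_1$ be divisors over $X^h$ of log discrepancy $0$ that are not joined by a chain of valuations with $A\le0$.
Then they are the only non-klt places over $X^h$, and (2) and (3) of Theorem~\ref{thm.link} hold.
\end{proposition}

\begin{proof}
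After passing to an \'etale neighborhood of $s$ with the same residue field, we may assume that $E_0$ and $E_1$ are base changes of prime divisors on a resolution $Y\to X$ to which $\bM$ descends.
They dominate $S$ by Corollary~\ref{cor.chain}.
Put $D=E_0+E_1$.
On $Y$, and likewise on any higher model, we have
\begin{equation}\label{eq.cy}
t(K_{\FF_Y}+D^\ninv)+(1-t)(K_Y+D)+B'+\bM_Y=0 .
\end{equation}
Here $B'$ contains neither $E_0$ nor $E_1$, and its negative part is exceptional over $X$.

In Steps 1--4 we work on the generic fiber over $\kappa=\cc(S)$.
We still denote it by $Y$, and we let $m\ge1$ be its dimension.

\medskip
{\bf Step 1.} {\it The volume of $L-aD$ vanishes only to first order at the pseudo-effective threshold.}

Put $V(a,b)=\vol(L-aE_0-bE_1)$ and $a_0=\sup\{a\mid V(a,a)>0\}$.
Apply Proposition~\ref{prop.key} to the fraction field $\OO$ of $\OO^h$, with $\rho=1+a$ and $0<a<a_0$.
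Since $d=m+1$, we get
\[
V(a,a)=V(a,0)+V(0,a)-V(0,0).
\]
By continuity, $V(a_0,0)+V(0,a_0)=V(0,0)$.

By Izumi's theorem, a section of $kL$ that vanishes to order $a_0k$ along $E_i$ vanishes to order at least $k/C$ at a fixed closed point of the center of $E_i$.
As $L$ is ample on $X$, both $V(a_0,0)$ and $V(0,a_0)$ are smaller than $V(0,0)$.
Hence both are positive.
The concave function $V(\cdot,0)^{1/m}$ then has negative left derivative at $a_0$.
So, writing $P_\delta=L-(a_0-\delta)D$, there is $\gamma>0$ such that
\[
\vol(P_\delta)\ge V(a_0-\delta,0)-V(a_0,0)\ge2\gamma\delta\qquad\text{for }0<\delta\ll1 .
\]

\medskip
{\bf Step 2.} {\it We construct a movable class $\Gamma$.}

Put $\delta_i=4^{-i}$ for $i\gg0$.
By Fujita approximation, there are nef $\qq$-divisors $H_i$ on models of $Y$ such that $P_{\delta_i}-H_i$ is pseudo-effective and $H_i^m\ge\gamma\delta_i$.
Fix a smooth model over $Y$.
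The push-forwards of the classes $H_i^{m-1}$ to this model are movable and bounded.
Let $\Gamma$ be any of their limit points.
We claim that:
\begin{itemize}
\item[(a)] $\Gamma\ne0$;
\item[(b)] $\Gamma\cdot P_0=0$, and $\Gamma\cdot E=0$ for every prime divisor $E\ne E_0,E_1$ exceptional over $X$;
\item[(c)] $\Gamma\cdot E_0>0$ and $\Gamma\cdot E_1>0$.
\end{itemize}

Let $L'$ be an ample divisor such that $L'-D$ is ample.
If $\Gamma=0$, Siu's inequality shows that $H_i-\delta_iL'$ is big for some $i$.
Then $P_0$ is big, which is false.
This proves (a).

Next, write a divisor $N$ as a difference of nef divisors.
Siu's inequality gives
\[
\vol(H_i+\eta N)\ge m\eta\,H_i^{m-1}\cdot N-C\eta^2\qquad(0<\eta\le1),
\]
with $C$ independent of $i$.
The left-hand side is at most $\vol(P_{\delta_i}+\eta N)$.
So $\Gamma\cdot N\le0$ whenever $P_0+\eta N$ is not big for small $\eta>0$.
This applies to $N=P_0$ and to $N=E$, and it proves (b).
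Finally, $L-a_0E_0$ and $L-a_0E_1$ are big by Step~1, so (c) follows from (a) and (b).

\medskip
{\bf Step 3.} {\it We find a covering family of rational curves $Q$ with $H_i\cdot Q\to0$.}

Take $\Gamma$ on $Y$.
By~\eqref{eq.cy}, (b), (c), and $t<1$, either $K_{\FF_Y}\cdot\Gamma<0$ or $K_Y\cdot\Gamma<0$.
Let $\GG$ be the intersection of the corresponding foliation with $T_{Y/\kappa}$.
The quotient of that foliation by $\GG$ embeds in a trivial bundle.
Hence $\GG\ne0$ and $K_\GG\cdot\Gamma<0$.

The pull-back of $\Gamma$ to any higher smooth model is movable, and $H_i\cdot\Gamma\le\delta_iD\cdot\Gamma$ by (b).
So the nef divisors
\[
N_p=L'+\sum_{i\le p}2^iH_i
\]
have bounded degree on $\Gamma$.
There is therefore a rational $\eta>0$ such that no divisor $K_\GG+\eta N_p$ is pseudo-effective.
We apply Lemma~\ref{lem.bb} over $\overline\kappa\simeq\cc$.
For every $p$, it shows that $Y$ is covered by rational curves whose strict transforms have $N_p$-degree at most $C=2m/\eta$.

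Consider the nonconstant maps $\pp^1\to Y$ of $L'$-degree at most $C$ that send $0$ to the geometric generic point of $Y$.
They form a scheme of finite type, and each of them lifts to every model of $Y$.
Since $H_i$ is nef, the $H_i$-degree of the lift is lower semicontinuous.
So the conditions ``$H_i$ has degree at most $2^{-i}C$ for all $i\le p$'' define a decreasing sequence of nonempty closed subsets.
By Noetherianity they have a common point.

This point yields a covering family.
Cutting it down, we obtain a subvariety $T$ of dimension $m-1$ of the Chow variety of $Y$ over $\kappa$.
Its universal family $g\colon U\to T$ is generically finite over $Y$.
Its generic member $Q$ is a geometrically integral rational curve with $H_i\cdot Q\le2^{-i}C$ for all $i$.

\medskip
{\bf Step 4.} {\it The curves $Q$ are the fibers of a fibration, and they satisfy (b) and (c).}

This is clear if $m=1$, so let $m\ge2$.
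Let $L_T$ be very ample on $T$, and let $U_1$ be a component of a general member of $g^*|L_T|$.
By Siu's inequality, the divisor
\[
(m-1)(H_i^{m-2}\cdot L'\cdot U_1)\,H_i-(H_i^{m-1}\cdot U_1)\,L'
\]
is pseudo-effective on $U_1$.
Intersecting it with $Q$, we find that $H_i^{m-1}\cdot g^*L_T\to0$.

Suppose that $U\to Y$ is not birational.
Then $U\times_YU$ has a component $U'$ that dominates $Y$ and is not the diagonal.
Distinct integral curves meet in finitely many points, so $U'\to T\times T$ is generically finite onto its image.
Hence the sum of the two pull-backs of $L_T$ is big on $U'$.
This forces $H_i^{m-1}\cdot L'\to0$, contrary to (a).

So we can replace $Y$ by a higher model with a morphism $g\colon Y\to T$.
A limit class $\Gamma$ on this model satisfies $\Gamma\cdot g^*L_T=0$.
If $N\cdot Q>0$, then $N+lg^*L_T$ is big for $l\gg0$, and so $\Gamma\cdot N\ge0$.
Therefore $\Gamma$ is a positive multiple of the class of $Q$.

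\medskip
{\bf Step 5.} {\it We describe $\Af$ along the fibration.}

We return to varieties over $S$, and choose models such that $Y\to T$ is a morphism of varieties projective over $S$.
Let $Q$ be its generic fiber, a smooth curve of genus zero over $K'=\cc(T)$.
By Step~4, we have $D\cdot Q\ge2$ and $B'|_Q\ge0$.
The exact sequence
\[
0\to T_Q(-D)\to T_Y(-\log D)|_Q\to\Der_\cc(K')\otimes\OO_Q\to0
\]
shows that every subsheaf of $T_Y(-\log D)|_Q$ has nonpositive degree.
The subsheaf cut out by $\FF_Y$ has degree $-(K_{\FF_Y}+D^\ninv)\cdot Q$.
So all four terms of~\eqref{eq.cy} have nonnegative degree on $Q$, and hence degree zero.

In particular, $B'|_Q=0$, and $E_0$, $E_1$ are rational points of $Q$.
Thus $\cc(X)=K'(z)$, where $\dv(z)=E_0-E_1$ on $Q$.
The bundle $T_Y(-\log D)|_Q$ is trivial, and its space of sections is
\[
\mathfrak g=K'z\partial_z\oplus\Der_\cc(K').
\]
A degree zero subbundle of a trivial bundle is spanned by global sections.
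So $\FF$ has a basis in $\mathfrak g$, and it is invariant under the action of $\mathbb G_m$ on $z$.

From now on, we define $K_\FF$ and $K_X$ by bases in $\mathfrak g$.
We change $\bM$ by an $\rr$-principal b-divisor so that $K_\Af=0$ still holds.
Then the first three terms of~\eqref{eq.cy} restrict to the zero divisor on $Q$, and hence $\bM$ is vertical over $T$.
On an equidimensional model over a resolution of $T$, a vertical relatively nef divisor is a pull-back, by Zariski's lemma.
So $w(\bM)$ depends only on $w|_{K'}$.
It follows that $A$ is invariant under $\mathbb G_m$.

\medskip
{\bf Step 6.} {\it We show that there is no other non-klt place.}

We base change to $\OO^h$ and keep the notation.
Let $E\ne E_0,E_1$ be a non-klt place, and let $u$ be the restriction of $\ord_E$ to $K'$.
If $u$ is trivial, then $E$ is a closed point of $Q$, and $A(E)\ge1-t>0$ because $B'|_Q=0$.
So $u$ is nontrivial.
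For $\lambda\in\rr$, consider the valuation given by
\[
u_\lambda\Big(\sum h_iz^i\Big)=\min_i\{u(h_i)+i\lambda\},\qquad h_i\in K'.
\]
If $x=\sum h_iz^i$, then $d\log x=\sum(h_iz^i/x)\,d\log(h_iz^i)$, and the coefficients have nonnegative $u_\lambda$-value.
So $a_\FF(u_\lambda)$ is computed by tuples $x$ of monomials $hz^i$.
For such tuples $\theta[x]\in K'$, and hence $a_\FF(u_\lambda)\le a_\FF(\ord_E)$.
The same holds for $a_X$.
Therefore $u_\lambda$ is finite and $A(u_\lambda)\le A(E)\le0$.

For every ideal sheaf $\fb\neq0$ on $X^h$, the function $u_\lambda(\fb)$ is continuous in $\lambda$.
So $Z(u_{\lambda'})\subset Z(u_\lambda)$ for $\lambda'$ close to $\lambda$, and any two of the $u_\lambda$ are joined by a chain of such valuations.
As $\lambda\to\pm\infty$, the valuations $u_\lambda/|\lambda|$ converge to $\ord_{E_0}$ and $\ord_{E_1}$.
Hence $Z(u_\lambda)\subset Z(E_0)$ and $Z(u_{-\lambda})\subset Z(E_1)$ for $\lambda\gg0$.
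We have joined $E_0$ to $E_1$, a contradiction.
\end{proof}

\section{Proof of the theorems}\label{s.proofs}

We start with some reductions.
Since $f^{-1}(s)$ is connected, the Stein factorization of $f$ has a unique point over $s$.
The henselization at this point is obtained by base change from the henselization at $s$.
So we may assume that $f$ is a contraction and that $S$ is affine.
Subtracting from $\bM$ the Cartier closure of $K_\Af$ gives another nef b-divisor and does not change $A$.
After this replacement $K_\Af=0$, and \S\S\ref{s.interp}--\ref{s.link} apply.

We identify $f^{-1}(s)$ with the closed fiber of $X^h$, and we use the following three facts.
\begin{itemize}
\item[(i)] A nonempty connected closed subset of $X^h$ meets $f^{-1}(s)$ in a nonempty connected set, since it is proper over a henselian local ring.
\item[(ii)] If $x\in f^{-1}(s)$ lies in the center of a divisor $E$ over $X$, then it lies in the center of a component of the base change of $E$ to $\OO^h$.
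This component has log discrepancy $A(E)$.
\item[(iii)] Let $w$ be a nontrivial finite valuation centered on $X^h$.
Its restriction $w'$ to $\cc(X)$ is nontrivial, because the field extension is algebraic.
By definition, $w'$ is finite and $A(w')\le A(w)$.
So $Z(w)\cap f^{-1}(s)$ is contained in $\Nklt^\val(\Af)$ if $A(w)\le0$.
By Lemma~\ref{lem.val}(2), it is contained in $\Nlc(\Af)$ if $A(w)<0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm.conn}]
(1) Take two points of $f^{-1}(s)\cap\Nlc(\Af)$.
By (ii), they lie in the centers of non-lc places over $X^h$.
By Corollary~\ref{cor.chain}, these places are joined by a chain of valuations with $A<0$.
By (i) and (iii), the union of the centers of this chain meets $f^{-1}(s)$ in a connected subset of $\Nlc(\Af)$, which contains both points.

(2) Assume first that there is a non-lc place $E_0$ over $X^h$.
Let $E_1$ be any non-klt place over $X^h$.
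By Lemma~\ref{lem.move} with $\OO=\OO^h$, the center $Z(E_1)$ contains the center of a finite valuation with $A<0$.
So the connected set $Z(E_1)\cap f^{-1}(s)$ meets $\Nlc(\Af)$, and we conclude by (1).

Assume now that $-K_\Af$ is $f$-ample, where $\Af$ is the original structure.
Let $E_0,E_1$ be non-klt places over $X$, and let $\fb$ be the ideal of $Z=Z(E_0)\cup Z(E_1)$.
Choose $L$ such that $\fb\otimes\OO_X(L)$ is globally generated, and a resolution $\pi\colon Y\to X$ with $\fb\OO_Y=\OO_Y(-G)$.
For $0<\delta\ll1$, add $\delta\pi_*G$ to $B$, and add the Cartier closure of $\delta(\pi^*L-G)$ to $\bM$.
The resulting structure $\Af'$ has canonical divisor $K_\Af+\delta L$ and log discrepancy $A(w)-\delta w(\fb)$.
Hence $-K_{\Af'}$ is $f$-nef and
\[
\Nlc(\Af')=\Nlc(\Af)\cup Z\subset\Nklt(\Af).
\]
By (1), this set meets $f^{-1}(s)$ in a connected set.
As $E_0$ and $E_1$ are arbitrary, (2) follows.
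\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.link}]
If $t=0$, we replace $(\FF,t)$ by $(T_X,1/2)$.
This does not change the log discrepancies of divisors, and the new structure satisfies $\Nklt^\val=\Nklt$ by Lemma~\ref{lem.res}.
So the hypothesis is preserved, and we may assume that $t>0$.

Choose two points of $f^{-1}(s)\cap\Nklt(\Af)$ in distinct connected components of $f^{-1}(s)\cap\Nklt^\val(\Af)$.
By (ii), they lie in the centers of non-klt places $E_0,E_1$ over $X^h$.
By (i) and (iii), these places are not joined by a chain of valuations with $A\le0$.
In particular, their centers are disjoint.
By Theorem~\ref{thm.conn}(2), the locus $\Nlc(\Af)$ does not meet $f^{-1}(s)$, and so $A(E_0)=A(E_1)=0$.

Proposition~\ref{prop.link} now gives (1)--(3).
Indeed, the modified nef part has degree zero on the general fiber over $T$, and hence so do the original $\bM$ and $-K_\Af$, which are both nef.
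Finally, $f^{-1}(s)\cap\Nklt(\Af)$ is the disjoint union of the two closed sets $Z(E_i)\cap f^{-1}(s)$, and these are connected by (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
This follows from Theorem~\ref{thm.link} and Lemma~\ref{lem.res}.
\end{proof}

\end{document}
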